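\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\al}{\alpha}
\newcommand{\hy}{\widehat y}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}

\begin{document}

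\title[Uniqueness of $Q$-systems in cluster algebras]
{$Q$-systems as cluster algebras: uniqueness and the converse of the polynomial property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem realized the $Q$-system of any simple Lie algebra $\g$ inside a cluster algebra, and showed that all cluster variables become polynomials at the Kirillov-Reshetikhin point. We prove converses to both results. The upper cluster algebra, as an abstract $\C$-algebra, determines $\g$, and it determines the $Q$-system up to translation, time reversal, diagram automorphisms and roots of unity. This gives its full automorphism group and the cluster modular group in every type. We also find all clusters which consist of $Q$-system variables. Finally, a Laurent polynomial in the initial cluster is Laurent in every cluster if and only if infinitely many of its forward translates are polynomial at the Kirillov-Reshetikhin point.
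\end{abstract}
\maketitle

\section{Introduction}

The characters of the Kirillov-Reshetikhin (KR) modules of a quantum affine algebra $U_q(\widehat\g)$, with $\g$ simple, obey a quadratic recursion called the $Q$-system. It was written down in \cite{KR,HKOTY}, and established for these characters by Nakajima \cite{Nak} and Hernandez \cite{Her}.

Kedem \cite{Ke} noticed that for simply-laced $\g$ its equations, written in rescaled variables $R_{\al,k}$, are exchange relations in a cluster algebra \cite{FZ}. Di Francesco and Kedem extended this to every simple $\g$. Their main theorem \cite[Theorem 3.1]{DFK} produces a subgraph of the exchange graph whose edges are $Q$-system relations and whose clusters exhaust the $R_{\al,k}$. They point out that this subgraph is one choice among several. From the Laurent phenomenon they deduce the polynomial property \cite[Corollary 4.5]{DFK}: when the initial data are specialized to KR characters, every cluster variable becomes a polynomial in the fundamental ones.

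Larger families of clusters, indexed by Motzkin paths and their generalizations, appear in \cite{DFK10,DFK14,Lin}. Williams \cite{Wil} related the evolution to the twist automorphism, and Cautis and Williams \cite{CW} realized the cluster algebra for $GL_n$ in the $K$-theory of the affine Grassmannian. Caorsi and Cecotti \cite[Examples 6.8, 6.9]{CC} read the evolution as an infinite cyclic group of dualities of pure gauge theory. These works construct clusters and symmetries. One may ask whether there are others, for instance a second copy of the $Q$-system far away in the exchange graph. To our knowledge the answer was known only for $\mathfrak{sl}_2$. There the cluster automorphisms are covered by \cite{ASS}, and all ring automorphisms by Blanc and Dolgachev \cite{BD}.

In this article we show that there is no second copy, for any $\g$, even if one is allowed to change the cluster structure on the upper cluster algebra $\cU_\g$. Every isomorphism of $\C$-algebras $\cU_{\g'}\to\cU_\g$ carries one $Q$-system to the other, up to the evident symmetries (Theorem \ref{unique}). In particular $\g'\simeq\g$, and
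$$
\Aut(\cU_\g)=H\rtimes\bigl(D_\infty\times\Aut(C)\bigr).
$$
Here $C$ is the Cartan matrix, $\Aut(C)$ is the group of diagram automorphisms, the infinite dihedral group $D_\infty$ translates and reverses time, and $H$ is a group of rescalings of order $(\det C)^2$. It follows that the cluster modular group is $\Z\times\Aut(C)$. We also determine the complete graph of $Q$-system evolutions (Theorem \ref{graph}), drawn for $A_3$ in \cite[Section 5.2]{DFK}. The new point there is that no other cluster consists of variables $R_{\al,k}$.

Our second result is that the polynomial property implies the Laurent property. A Laurent polynomial in the initial cluster belongs to $\cU_\g$ as soon as it takes KR characters to polynomials at infinitely many levels (Theorem \ref{converse}). Thus the upper cluster algebra can be described by KR characters alone.

The proof of uniqueness starts from a known principle: the Donaldson-Thomas transformation is central in the cluster modular group \cite{GS}. We extend it to ring isomorphisms by an elementary convexity argument, viewing tropical points as valuations in the manner of \cite{GHK}.

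Section 2 fixes the notation. Section 3 compares two cluster structures on one ring, and does not involve $Q$-systems. Section 4 treats the complete graph and uniqueness, and Section 5 the polynomial property. Section 6 contains examples and remaining questions.

\section{Definitions}

\subsection{The $Q$-system}
Let $\g$ be simple of rank $r$. We identify $\al\in I_r=\{1,\dots,r\}$ with a simple root, and put $C_{\al\beta}=\langle\al^\vee,\beta\rangle$. We write $\al\sim\beta$ for neighbors in the Dynkin diagram. Let $t\in\{1,2,3\}$ be the ratio of the squared root lengths. Put $d_\al=1$ for short roots, $d_\al=t$ for long roots, and $t_\al=t/d_\al$. The real span $\h$ of the roots carries the inner product $(\al,\beta)=d_\al C_{\al\beta}$. Its elements are written $f=\sum f_\al\al$. The fundamental weights are $\omega_\al$, and $h^\vee$ is the dual Coxeter number.

The normalized $Q$-system is
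\begin{equation}\label{Qsys}
R_{\al,k+1}R_{\al,k-1}=R_{\al,k}^2+\prod_{\beta\sim\al}\ \prod_{i=0}^{|C_{\al\beta}|-1}R_{\beta,\lfloor (t_\beta k+i)/t_\al\rfloor},\qquad \al\in I_r,\ k\in\Z .
\end{equation}
We take the $R_{\al,0}$ and $R_{\al,1}$ to be independent variables, generating a field $\cF$ over $\C$. All $R_{\al,k}$ are subtraction-free expressions in them, so their logarithms are defined for positive initial data.

It is convenient to place $R_{\al,k}$ at the time $d_\al k$. Let $\ell_\al(u)$, $u\in\R$, be the piecewise linear interpolation of the values $\ell_\al(d_\al k)=\log R_{\al,k}$. Then \eqref{Qsys} reads
\begin{equation}\label{QY}
\frac{R_{\al,k+1}R_{\al,k-1}}{R_{\al,k}^2}=1+Y_{\al,k},\qquad
\log Y_{\al,k}=-\sum_\beta C_{\al\beta}\,\ell_\beta(d_\al k).
\end{equation}

For $k\ge0$ let $Q_{\al,k}$ be the $\g$-character of the KR module of highest weight $k\omega_\al$. It lies in the group ring $\C[\Lambda]$ of the weight lattice, and $Q_{\al,0}=1$. By \cite{Nak,Her}, these characters satisfy \eqref{Qsys} for $k\geq1$, with a minus sign before the product. Fix roots of unity $\epsilon_\al$ with
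\begin{equation}\label{eps}
\prod_\beta\epsilon_\beta^{C_{\al\beta}}=-1,\qquad\al\in I_r .
\end{equation}
Then $\epsilon_\al Q_{\al,k}$ satisfies \eqref{Qsys} for $k\geq 1$ \cite[Lemma 2.1]{DFK}.

\subsection{Cluster algebras}\label{clus}
A seed $(\bx,B)$ consists of free generators $x_1,\dots,x_n$ of a field $\cF$ over $\C$ and a skew-symmetric integer matrix $B$. There are no frozen variables. We always assume that $\det B\neq0$ and that the quiver of $B$ is connected. Mutations preserve both conditions. With $[a]_+=\max(a,0)$, the mutation $\mu_k$ replaces $x_k$ by
$$
x_k^*=x_k^{-1}(1+\hy_k)\prod_jx_j^{[-B_{jk}]_+},\qquad \hy_k=\prod_jx_j^{B_{jk}},
$$
and changes $B$ by the usual rule. A \emph{cluster structure} is a mutation class of seeds. Its upper cluster algebra $\cU$ is the intersection of the rings $\cL(\bx)=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ over all its clusters. We use three known facts.
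\begin{itemize}
\item[(F1)] All cluster variables lie in $\cU$ \cite{FZ}.
\item[(F2)] For any seed, $\cU=\cL(\bx)\cap\bigcap_k\cL(\mu_k\bx)$, because $B$ has full rank \cite[Corollary 1.9]{BFZ}.
\item[(F3)] The form $\Omega=\sum_{i<j}B_{ij}\,\dlog x_i\wedge\dlog x_j$ is the same for all seeds \cite{GSV}.
\end{itemize}
The terms of $\Omega$ containing $\dlog x_k$ add up to $\dlog\hy_k\wedge\dlog x_k$. So the exchange relations of a cluster can be read from $\Omega$.

The cluster structure of \cite{DFK} has $n=2r$ and the initial seed
\begin{equation}\label{seed}
\bx_0=(R_{1,0},\dots,R_{r,0},R_{1,1},\dots,R_{r,1}),\qquad
B=\begin{pmatrix}C^\top-C&-C^\top\\ C&0\end{pmatrix}.
\end{equation}
We denote its upper cluster algebra by $\cU_\g$.

\section{Degrees of cluster variables}

In this section $(\bx,B)$ is any seed as in Section \ref{clus}. For $v\in\R^n$ and a Laurent polynomial $F=\sum c_m\bx^m$, put $\deg^\bx_vF=\max\{m\cdot v:c_m\ne0\}$. This is a convex function of $v$. We extend $\deg_v^\bx$ to $\cF$ by $\deg(F/G)=\deg F-\deg G$.

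Let $(\bx',B')$ be a seed of a second cluster structure on $\cF$, possibly equal to the first, which has the same upper cluster algebra $\cU$. Let $\Omega'$ be its two-form. Define $\Phi(v)=(\deg_v^\bx x'_i)_{i}$, and define $\Psi$ likewise with $\bx$ and $\bx'$ interchanged. By (F1), all components of $\Phi$ and of $\Psi$ are convex and piecewise linear.

\begin{lemma}\label{form}
\begin{enumerate}
\item $\Omega'=c\,\Omega$ for a constant $c\neq0$.
\item $\deg^\bx_v=\deg^{\bx'}_{\Phi(v)}$ for all $v$, and $\Psi=\Phi^{-1}$. Every linear piece $L$ of $\Phi$ lies in $GL_n(\Z)$ and satisfies $L^\top B'L=cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Omega'=\sum_{i<j}a_{ij}\,\dlog x_i\wedge\dlog x_j$. The skew-symmetric matrix $(a_{ij})$ equals $J^\top B'J$, where $J_{ij}=x_j\partial_jx'_i/x'_i$.

Let $\cO$ be the local ring of $\cL(\bx)$ at an irreducible element. It is a discrete valuation ring. It is also a localization $\Sigma^{-1}\cU$, since $\cL(\bx)=\cU[(x_1\cdots x_n)^{-1}]$. By (F2), $\cO$ is the intersection of the $n+1$ rings $\Sigma^{-1}\cL(\bx'')$, where $\bx''$ is $\bx'$ or one of its neighbors. Each of these is $\cO$ or $\cF$, so one of them is $\cO$. The variables of that cluster are units of $\cO$, and (F3) gives $a_{ij}\in\cO$. As $\cO$ was arbitrary, the $a_{ij}$ are Laurent polynomials. But $\deg^\bx_vJ_{ij}\le0$ for all $v$, so they are constants.

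The same holds in the cluster $\mu_k\bx$. Rewritten in that cluster, $\Omega'$ is a form with constant coefficients plus
$$
\frac{\hy_k}{1+\hy_k}\Bigl(\sum_ja_{jk}\,\dlog x_j\Bigr)\wedge\dlog\hy_k .
$$
This term must vanish. Hence $a_{jk}=c_kB_{jk}$ for all $j$ and some constant $c_k$. By skew-symmetry $c_j=c_k$ whenever $B_{jk}\ne0$, and the quiver is connected.

(2) Suppose that the coordinates of $v$ are independent over $\Q$. Then each $x_i'$ has a single leading monomial. Its exponents form the $i$th row of an integer matrix $L$, and $\Phi=L$ near $v$. The entries of $J-L$ have negative degree, so $J^\top B'J=cB$ implies $L^\top B'L=cB$. Thus $L$ is invertible, and distinct monomials in $\bx'$ have distinct degrees. This gives $\deg_v^\bx=\deg^{\bx'}_{\Phi(v)}$, which extends to all $v$ by continuity. By symmetry $\Psi=\Phi^{-1}$. Finally $L^{-1}$ is a linear piece of $\Psi$, so it is integral.
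\end{proof}

\begin{defn}
A \emph{chart} is a cluster of any cluster structure on $\cF$ with upper cluster algebra $\cU$ and two-form $\Omega$.
\end{defn}

By the lemma, the set of functions $\cX=\{\deg^\bx_v:v\in\R^n\}$ does not depend on the chart $\bx$. A point $p\in\cX$ has coordinates $(p(x_i))_i$ in each chart, and $\Phi$ is the change of coordinates. Its linear pieces respect the symplectic forms $\Omega_\bx(v,w)=v^\top Bw$. Note that $p(\hy_k)=\Omega_\bx(v,e_k)$ if $p$ has coordinates $v$.

Define points $x_i^\pm\in\cX$ and the \emph{chambers} which they span by
$$
x_i^\pm(\hy_k)=\pm\delta_{ik},\qquad \cC^\pm_\bx=\{p\in\cX:\ \pm p(\hy_k)\ge0\text{ for all }k\}.
$$
In coordinates, $\Omega_\bx(x_i^\pm,w)=\pm w_i$ for all $w$.

Within one cluster structure, the first two parts of the next lemma are forms of sign coherence and tropical duality \cite{NZ,GHKK}; compare also the theta reciprocity of \cite{CMMM}. We need them for charts which are not assumed to be related by mutations.

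\begin{lemma}\label{convex}
Let $\bx,\bx'$ be charts.
\begin{enumerate}
\item $\Phi$ is given by one and the same linear map on $\cC_\bx^+$ and on $\cC_{\bx'}^-$.
\item $x_i^+(x'_j)=(x_j')^-(x_i)$ for all $i,j$.
\item If $\Phi$ is the identity on a nonempty open set, then $x'_i\in\C^\times x_i$ for all $i$.
\item Suppose that the interiors of $\cC^-_\bx$ and $\cC^+_{\bx'}$ meet. Then, after reordering $\bx'$, we have $B'=B$ and $\Phi=-1$ on $\cC_\bx^-$. In particular $x_i^-=(x_i')^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequalities between vectors are meant componentwise. The sets $K=\{\Phi=L\}$, for the various linear pieces $L$, are the maximal cones of the normal fan of the Newton polytope of $x_1'\cdots x'_n$.

Let $L_1$ be the piece on the other side of a facet of $K$. The map $L^{-1}L_1\neq1$ is symplectic and fixes a hyperplane pointwise, so it is a symplectic transvection. Hence, near an interior point of the facet,
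$$
\Phi(v)=L\bigl(v-[\varphi(v)]_+\,a\bigr),\qquad \Psi(Lv)=v+[\varphi(v)]_+\,a,
$$
where $a\neq0$ and $\varphi$ is a nonzero multiple of $\Omega_\bx(\cdot,a)$. The components of both maps are convex. We conclude that every facet of $K$ lies in a hyperplane
\begin{equation}\label{wall}
\Omega_\bx(\cdot,a)=0,\qquad\text{with}\quad a\ne0,\quad a\ge0,\quad La\le0 .
\end{equation}

(1) Each of these functions $\Omega_\bx(\cdot,a)$ is positive inside $\cC^+_\bx$. So $\cC_\bx^+$ lies in one cone $K$, and this $K$ is defined by the inequalities $\Omega_\bx(v,a)\ge0$ attached to its facets. Then $\Phi(K)=LK$ is defined by the inequalities $\Omega_{\bx'}(w,La)\ge0$. They hold on $\cC^-_{\bx'}$ because $La\le0$.

(2) Let $\xi,\eta$ be the coordinates of $x_i^+$ and $(x'_j)^-$ in the chart $\bx$. With $L$ as in (1),
$$
x_i^+(x_j')=(L\xi)_j=\Omega_{\bx'}(L\xi,L\eta)=\Omega_\bx(\xi,\eta)=\eta_i=(x'_j)^-(x_i).
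$$

(3) If $L=1$, then $K$ has no facets by \eqref{wall}. So $\Phi$ is the identity everywhere, and the Newton polytope of $x'_i$ is the point $e_i$.

(4) By (1), the coordinates of any chart are linear on any chamber. Apply this to $\bx'$ and $\mu_k\bx'$ on $\cC^-_\bx$. The exchange relation shows that both $p(\hy'_k)$ and $[p(\hy_k')]_+$ are linear there, so $p(\hy_k')$ does not change sign. It is positive somewhere, hence $\cC^-_\bx\subset\cC^+_{\bx'}$. The reverse inclusion is proved in the same way. Let $L$ be the piece of $\Phi$ on this chamber. Since $L$ is symplectic, $-L$ maps the positive orthant onto itself. Since $L\in GL_n(\Z)$, the matrix $-L$ is a permutation matrix.
\end{proof}

By part (2), the points $z^\pm$ attached to a variable $z$ of a chart depend only on $z$ up to a scalar, and not on the chart.

\begin{defn}
An automorphism $\delta$ of $\cU$ is a \emph{DT automorphism} if it preserves $\Omega$ and $(\delta x_i)^+=x_i^-$ for all variables of some chart $\bx$.
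\end{defn}

\begin{cor}\label{DT}
If $\delta,\delta'$ are DT automorphisms, then $p\circ\delta=p\circ\delta'$ for all $p\in\cX$.
\end{cor}

\begin{proof}
Automorphisms preserving $\Omega$ permute the charts. Let $\bx$ be a chart as in the definition for $\delta$, and let $z$ be a variable of any chart. By Lemma \ref{convex}(2),
$$
(\delta z)^+(\delta x_i)=z^+(x_i)=x_i^-(z)=(\delta x_i)^+(z)=z^-(\delta x_i).
$$
So $(\delta z)^+=z^-$ for every such $z$, and the same is true of $\delta'$. The charts $\delta\bx$ and $\delta'\bx$ therefore have the same matrix and the same points $(\delta x_i)^+=(\delta'x_i)^+$. The change of coordinates between them is linear on $\cC^+_{\delta\bx}$, hence is the identity there. By Lemma \ref{convex}(3), $\delta'x_i\in\C^\times\delta x_i$. Thus $p\circ\delta$ and $p\circ\delta'$ have the same coordinates in $\bx$.
\end{proof}

\section{Uniqueness of the $Q$-system for simple $\g$}

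We return to the seed \eqref{seed}. For $\bm\in\Z^r$ put
$$
\bx(\bm)=\{R_{\al,m_\al},R_{\al,m_\al+1}\}_{\al\in I_r},\qquad J_\al=[d_\al m_\al,\,d_\al(m_\al+1)].
$$
Call $\bm$ \emph{admissible} if $J_\al\cap J_\beta\ne\emptyset$ whenever $\al\sim\beta$. In type $A$ these are the Motzkin paths. Let $\bt=(t_\al)_\al$, $\mathbf 1=(1,\dots,1)$ and $\bx_N=\bx(N\bt)$. The cluster $\bx[k]$ of \cite{DFK} is $\bx_{2k}$.

\begin{thm}\label{graph}
The clusters consisting of variables $R_{\al,k}$ are exactly the $\bx(\bm)$ with $\bm$ admissible. They span a connected subgraph of the exchange graph. Its edges join $\bm$ to $\bm+e_\al$, and each is one of the relations \eqref{Qsys}.
\end{thm}

\begin{thm}\label{unique}
Let $\g,\g'$ be simple Lie algebras, and let $\sigma:\cU_{\g'}\to\cU_\g$ be any isomorphism of $\C$-algebras. Then there are an isomorphism $\pi$ of their Dynkin diagrams, an integer $N$, a sign, and roots of unity $\zeta_{\al,k}$ such that
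$$
\sigma(R'_{\al,k})=\zeta_{\al,k}\,R_{\pi(\al),\,\pm k+t_\al N}\qquad\text{for all }\al,k .
$$
Moreover $\Aut(\cU_\g)=H\rtimes(D_\infty\times\Aut(C))$, where $H$ is an abelian group of order $(\det C)^2$ which rescales the cluster variables.
\end{thm}

By the cluster modular group we mean the group of automorphisms of $\cF$ which take $(\bx_0,B)$ to a seed with the same matrix, up to relabeling.

\begin{cor}\label{modular}
Up to relabeling, the exchange matrix $B$ occurs exactly at the clusters $\bx(N\bt)$, and $-B$ exactly at the clusters $\bx(N\bt-\mathbf 1)$, with $N\in\Z$. The cluster modular group is $\Z\times\Aut(C)$, where $\Z$ is generated by $\tau:R_{\al,k}\mapsto R_{\al,k+t_\al}$.
\end{cor}

\subsection{The complete graph}
We first construct the graph. This part recovers \cite[Theorem 3.1]{DFK}, and we include it because we need the resulting formula for $\Omega$.

Given $\bm$, let $\ell^\bm_\al$ be the affine function of $u$ which agrees with $\ell_\al$ on $J_\al$. A dot denotes the derivative in $u$. The form
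$$
\Omega_\bm=\sum_{\al,\beta}(\al,\beta)\;d\dot\ell^\bm_\al\wedge d\ell^\bm_\beta(u)
$$
is independent of $u$, because the inner product is symmetric. Taking $u=0$ and comparing with \eqref{seed} gives $\Omega_{\mathbf 0}=\Omega$.

\begin{lemma}\label{exist}
If $\bm$ is admissible, then $\bx(\bm)$ is a cluster and $\Omega_\bm=\Omega$. Admissible vectors are connected by steps $\bm\leftrightarrow\bm+e_\al$, and every such step is a mutation given by \eqref{Qsys}.
\end{lemma}

\begin{proof}
Let $\bm$ be admissible and $N$ large. The smallest right endpoint of an interval $J_\al$ lies in every neighboring interval, so raising that $m_\al$ by one preserves admissibility. Repeat this while the smallest right endpoint is at most $Nt$. The process ends at $N\bt$. This proves connectedness.

Let $\bm$ and $\bm+e_\al$ be admissible, and put $k=m_\al+1$, $u=d_\al k$. For $\beta\sim\al$ the interval $J_\beta$ meets both $[u-d_\al,u]$ and $[u,u+d_\al]$, so it contains $u$. Compute both forms at this $u$. We have
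$$
\sum_\beta(\al,\beta)\,\ell^\bm_\beta(u)=-d_\al\log Y_{\al,k}.
$$
In passing to $\bm+e_\al$ only $\dot\ell^\bm_\al$ changes, and by \eqref{QY} it changes by $d_\al^{-1}\log(1+Y_{\al,k})$. Hence $\Omega_{\bm+e_\al}=\Omega_\bm$.

The variables $R_{\al,k\pm1}$ enter these expressions only through the slope at the node $\al$. So the monomials $\hy$ read from the two forms are
\begin{equation}\label{yhat}
Y_{\al,k}^{-1}\ \text{ for }R_{\al,k-1}\in\bx(\bm),\qquad Y_{\al,k}\ \text{ for }R_{\al,k+1}\in\bx(\bm+e_\al).
\end{equation}
If one of the two sets is a cluster whose form is $\Omega_\bm$, its exchange relation is therefore \eqref{Qsys}, and it leads to the other set. The lemma follows by induction from $\bm=\mathbf 0$.
\end{proof}

The substitutions $R_{\al,k}\mapsto R_{\pi(\al),\pm k+t_\al N}$, with $\pi\in\Aut(C)$, preserve \eqref{QY}. They take $\bx_0$ to a cluster $\bx(\bm)$ and $\Omega$ to $\pm\Omega_\bm=\pm\Omega$. Hence they define an action of $D_\infty\times\Aut(C)$ on $\cU_\g$. Time reversal changes the sign of $\Omega$.

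The \emph{trajectory} of a point $p\in\cX$ is the path $f:\R\to\h$ with $f_\al(d_\al k)=p(R_{\al,k})$, each component being interpolated linearly. Put $y_\al(u)=-\langle\al^\vee,f(u)\rangle$. Each $Y_{\al,k}$ is a nonconstant monomial in a cluster, so \eqref{QY} gives the rule of motion:
\begin{equation}\label{rule}
\text{at each }u\in d_\al\Z,\text{ the slope of $f_\al$ increases by }[y_\al(u)]_+/d_\al .
\end{equation}
Thus every $f_\al$ is convex, and $f$ does not bend while it is dominant.

In the chart $\bx(\bm)$ we identify $p$ with the affine path whose $\al$th component agrees with $f_\al$ on $J_\al$. In $\bx_N$ this is the tangent line of $f$ just after the time $Nt$. By Lemma \ref{exist}, the symplectic form on affine paths is
\begin{equation}\label{wronskian}
\Omega_{\bx(\bm)}(g_1,g_2)=(\dot g_1,g_2)-(g_1,\dot g_2).
\end{equation}
Since $(\omega_\al,g)=d_\al g_\al$, in any such chart containing $R_{\al,k}$ we get
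\begin{equation}\label{rays}
R^\pm_{\al,k}=\pm(u/d_\al-k)\,\omega_\al .
\end{equation}

\begin{proof}[Proof of Theorem \ref{graph}]
Let $f^\pm$ be the trajectories of $R^\pm_{\al,k}$ and put $u_0=d_\al k$. The chart with $m_\beta=\lfloor u_0/d_\beta\rfloor$ shows that they are given by \eqref{rays} on $[u_0,u_0+1]$. The path $f^+$ stays dominant and never bends after $u_0$. It determines $(\al,k)$, so the $R_{\al,k}$ are pairwise non-proportional.

The first bend of $f^-$ after $u_0$ occurs at the time $u_0+d_\al$, in the component $\al$ only. Let $\beta\sim\al$. From that time on, $y_\beta$ grows from zero with a positive slope, which cannot decrease until $f^-_\beta$ bends. So $f_\beta^-$ bends at the first multiple of $d_\beta$ which exceeds $u_0+d_\al$. A component of $f^++f^-$ is positive after its first bend.

If $R_{\al,k}$ and $R_{\beta,l}$ share a cluster, then $R^+_{\al,k}$ and $R^-_{\al,k}$ are opposite in that chart, so $f^+_\beta+f^-_\beta$ vanishes at $d_\beta l$. Therefore
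$$
l\le k+1\quad\text{if }\beta=\al,\qquad d_\beta(l-1)\le d_\al(k+1)\quad\text{if }\beta\sim\al .
$$
By the first condition, a cluster of $2r$ such variables has the form $\bx(\bm)$. By the second, with $k=m_\al$ and $l=m_\beta+1$, the vector $\bm$ is admissible. Two of these clusters differ in one variable only if their vectors differ by $\pm e_\al$. Lemma \ref{exist} gives the rest.
\end{proof}

\subsection{The DT automorphism}
Put $T=th^\vee$. We show that the evolution over the time $T$ is a DT automorphism, up to a diagram automorphism. For simply-laced $\g$ this is the familiar link with the twist; see \cite{Wil,CW}. Thanks to Lemma \ref{convex}(4), one trajectory in each type is enough.

\begin{lemma}\label{return}
There are a trajectory $f$ and a vector $\lambda=\sum c_\al\omega_\al$, with all $c_\al>0$, such that $f(u)=-u\lambda$ near $u=0$ and $f(u)=(u-T)\lambda$ near $u=T$.
\end{lemma}

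\begin{proof}
Taking second differences in \eqref{rule} gives, for $u\in d_\al\Z$,
\begin{equation}\label{yrec}
y_\al(u+d_\al)+y_\al(u-d_\al)=2\min(y_\al(u),0)+\sum_{\beta\sim\al}\Theta_{\al\beta}(u),
\end{equation}
where
$$
\Theta_{\al\beta}(u)=\begin{cases}
\sum_{|s|<t}(t-|s|)\,[y_\beta(u+s)]_+,& d_\al>d_\beta,\\
0,& d_\al<d_\beta\text{ and }t\nmid u,\\
[y_\beta(u)]_+,&\text{otherwise.}
\end{cases}
$$
This determines all $y_\al(u)$, $u\in d_\al\Z_{\geq0}$, from the values $y_\al(0)$ and $y_\al(d_\al)$. The trajectory which starts as $-u\lambda$ has $y_\al(0)=0$ and
\begin{equation}\label{start}
y_\al(d_\al)=d_\al c_\al+\sum_{\beta\sim\al,\ d_\beta<d_\al}\ \sum_{0<s<t}(t-s)[y_\beta(s)]_+ .
\end{equation}

So it suffices to find numbers $y_\al(u)$, $u\in d_\al\Z\cap[0,T]$, which satisfy \eqref{yrec} for $0<u<T$, vanish at $u=0$, are invariant under $u\mapsto T-u$, and give $c_\al>0$ in \eqref{start}. Indeed, then $f(T)=0$, and \eqref{start} read backwards from $T$ shows that the slope at $T$ is $\lambda$. There is no bend at $0$ or at $T$. By symmetry we need only give the values, and check \eqref{yrec}, for $u\le T/2$.

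\smallskip
\emph{The simply-laced case.} Here $T$ is the Coxeter number. The adjacency matrix of the Dynkin diagram has a positive eigenvector $(b_\al)$ with eigenvalue $2\cos(\pi/T)$. Take $y_\al(u)=b_\al\sin(\pi u/T)$.

\smallskip
\emph{The algebra $B_r$.} The node $r$ is short and $T=4r-2$. Take
$$
y_\al(2k)=\min(\al,k)\quad(\al<r),\qquad y_r(u)=\begin{cases}u/4,&u\text{ odd},\\0,&u\text{ even}.\end{cases}
$$
The first formula agrees with the symmetry at $k=r$. Equation \eqref{yrec} follows from $y_r(2k+1)+y_r(2k-1)=k$ for $0<k<r$, and from
\begin{equation}\label{min}
\min(\al,k+1)+\min(\al,k-1)=\min(\al+1,k)+\min(\al-1,k).
\end{equation}
We get $c=(\frac12,\dots,\frac12,\frac38,\frac14)$.

\smallskip
\emph{The algebra $C_r$.} The node $r$ is long and $T=2r+2$. Take
$$
y_\al(u)=\min(\al,u)+(-1)^{\al+u-r}[\al+u-r]_+ .
$$
By \eqref{min}, this expression solves $y_\al(u+1)+y_\al(u-1)=y_{\al+1}(u)+y_{\al-1}(u)$. For $u\le r$ it is nonnegative, and it vanishes if $\al=0$, or if $\al=r$ and $u$ is odd. This proves \eqref{yrec} for $\al<r$ and $u\le r$. For $\al<r$ and $u=r+1$, use
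$$
\bigl(y_\al(r),\,y_\al(r+1)\bigr)=\begin{cases}(0,\,2\al+1),&\al\text{ odd},\\(2\al,\,-1),&\al\text{ even}.\end{cases}
$$
For $\al=r$ and $u$ even, both sides of \eqref{yrec} equal $4u$ if $u\le r-2$, equal $4r-5$ if $u=r-1$, and equal $4r-4$ if $u$ is $r$ or $r+1$. We get $c=(1,\dots,1,\frac32)$.

\smallskip
\emph{The algebra $F_4$.} The nodes $1,2$ are long and $T=18$. The following table satisfies \eqref{yrec}, with $c=(\frac12,\frac12,1,1)$.
$$
\begin{array}{c|rrrrrrrrr}
u&1&2&3&4&5&6&7&8&9\\ \hline
y_1&&1&&2&&5&&3&\\
y_2&&2&&6&&5&&8&\\
y_3&1&1&2&-1&3&1&4&0&6\\
y_4&1&1&0&1&0&2&1&2&-1
\end{array}
$$

\emph{The algebra $G_2$.} The node $1$ is long and $T=12$. The following table satisfies \eqref{yrec}, with $c=(\frac13,1)$.
$$
\begin{array}{c|rrrrrr}
u&1&2&3&4&5&6\\ \hline
y_1&&&3&&&4\\
y_2&1&0&-1&1&1&-1
\end{array}
$$
This covers all types.
\end{proof}

\begin{lemma}\label{twist}
For some $\pi_0\in\Aut(C)$, the map $\delta:R_{\al,k}\mapsto R_{\pi_0(\al),k+t_\al h^\vee}$ is a DT automorphism.
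\end{lemma}

\begin{proof}
Let $p$ have the trajectory of Lemma \ref{return}, and put $k_\al=t_\al h^\vee$. For $\eta\in\{\pm1\}^r$ let $\bx^\eta$ be the cluster $\{R_{\al,k_\al},R_{\al,k_\al+\eta_\al}\}_\al$. By \eqref{rays},
\begin{equation}\label{two}
p=\sum d_\al c_\al R^-_{\al,0}\ \text{ in }\bx_0,\qquad p=\sum d_\al c_\al R^+_{\al,k_\al}\ \text{ in every }\bx^\eta .
\end{equation}
So the $r$ inequalities of $\cC^+_{\bx^\eta}$ which belong to the $R_{\al,k_\al}$ are strict at $p$. By \eqref{yhat}, the other $r$ inequalities for a point $p'$ are $\eta_\al\, p'(Y_{\al,k_\al})\ge0$. Hence the $2^r$ chambers $\cC^+_{\bx^\eta}$ cover a neighborhood of $p$. As $p\in\cC^-_{\bx_0}$, the interior of one of them meets the interior of $\cC^-_{\bx_0}$.

Lemma \ref{convex}(4) gives a bijection $\delta:\bx_0\to\bx^\eta$ which preserves the exchange matrix and satisfies $(\delta z)^+=z^-$. By \eqref{two}, it sends $R_{\al,0}$ to $R_{\beta,k_\beta}$, where $\beta=\pi_0(\al)$ for a permutation $\pi_0$. It then sends $R_{\al,1}$ to $R_{\beta,k_\beta+\eta_\beta}$, where $\beta=\pi_1(\al)$ for a permutation $\pi_1$. Comparing the monomials \eqref{yhat}, we find
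$$
C_{\al\beta}=\eta_{\pi_1(\al)}\,C_{\pi_1(\al),\pi_0(\beta)} .
$$
The entries of $C^{-1}$ are positive, so all $\eta_\al=1$. The only positive entries of $C$ are on the diagonal, so $\pi_1=\pi_0\in\Aut(C)$.
\end{proof}

\subsection{Proof of uniqueness}
Use $\sigma$ to identify $\cU_{\g'}$ with $\cU_\g$, and mark the data of $\g'$ by primes. Transcendence degrees give $r=r'$. The greatest common divisor of the entries of $B$ is $2$ if $r=1$ and $1$ otherwise, and the same holds for $B'$. So $c=\pm1$ in Lemma \ref{form}. Reversing the time of $R'$ if necessary, we assume that $\Omega'=\Omega$.

Each $p\in\cX$ now has two trajectories $f$ and $f'$. We write $(\lambda,\mu)$ for the affine path $\lambda u+\mu$, and $\Phi$ for the change of coordinates from $\bx_0$ to $\bx_0'$. The orders of diagram automorphisms divide $6$. By Corollary \ref{DT} and Lemma \ref{twist}, the map
$$
\Delta(p)=p\circ\delta^6=p\circ\delta'^{\,6}
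$$
shifts $f$ by the time $6T$, and shifts $f'$ by the time $6T'$. Let $D,D'$ be the closed dominant chambers.

\begin{lemma}
There is a linear isomorphism $P:\h\to\h'$ with $P(D)=D'$ and $\Phi(0,\mu)=(0,P\mu)$ for all $\mu\in D$.
\end{lemma}

\begin{proof}
A periodic convex function is constant, and a constant path satisfies \eqref{rule} exactly when it is dominant. So the fixed set of $\Delta$ is $\{0\}\times D$ in one chart and $\{0\}\times D'$ in the other. It remains to see that $\Phi$ is linear on this set.

For $\mu\in D$ and $N>0$, consider the path $(u+Nt)\mu/(Nt)$ in the chart $\bx_{-N}$. It lies in $\cC^+_{\bx_{-N}}$ by \eqref{rays}. It does not bend after the time $-Nt$, so its coordinates in $\bx_0$ are $(\mu/(Nt),\mu)$. By Lemma \ref{convex}(1), $\Phi(\mu/(Nt),\mu)$ is linear in $\mu\in D$. Now let $N\to\infty$.
\end{proof}

Fix $w=(0,\mu_0)$ with $\mu_0$ in the interior of $D$. Let $L$ be a linear piece of $\Phi$ whose cone $K=\{\Phi=L\}$ contains $w$.

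\begin{lemma}\label{shear}
The map $P$ sends simple roots to simple roots and identifies $C$ with $C'$. After this identification, $L(\lambda,\mu)=(\lambda,\mu+S\lambda)$ with $S$ self-adjoint.
\end{lemma}

\begin{proof}
By convexity, $\Phi-L\ge0$ in cluster coordinates. On $\{0\}\times D$ this difference is linear and vanishes at the interior point $w$, so it vanishes identically. Thus $\{0\}\times D\subset K$, and
$$
L(\lambda,\mu)=(A\lambda,\,P\mu+S\lambda)
$$
for some linear maps $A$ and $S$.

For points near $w$, neither trajectory bends during the shift $\Delta$. There $\Delta$ acts by $(\lambda,\mu)\mapsto(\lambda,\mu+6T\lambda)$ in the chart $\bx_0$, and by the same formula with $T'$ in $\bx_0'$. Let $v=(\lambda,\mu)\in K$ and let $\varepsilon>0$ be small. Both $w+\varepsilon v$ and
$$
\Delta(w+\varepsilon v)=(0,\mu_0+6T\varepsilon\lambda)+\varepsilon v
$$
lie in $K$. Applying $L$ to them gives $TP\lambda=T'A\lambda$. Since $K$ spans the space, $A=(T/T')P$.

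The map $L$ preserves \eqref{wronskian}, so $(A\lambda,P\mu)'=(\lambda,\mu)$. Therefore $P$ is a similarity. As $P(D)=D'$, it sends the inward normals of the walls, which are the simple roots, to positive multiples of simple roots. The points $(0,\mu)$ with integer cluster coordinates are those with $\mu$ in the root lattice. Since $L$ is unimodular, $P$ identifies the root lattices, and the multiples are equal to $1$. A similarity preserves Cartan integers.

Relabel so that $P=1$. Then $T=T'$ and $A=1$. Finally \eqref{wronskian} shows that $S$ is self-adjoint.
\end{proof}

\begin{lemma}\label{scalar}
$S$ is multiplication by an element of $t\Z$.
\end{lemma}

\begin{proof}
Near $w$, the change of coordinates between any two charts $\bx_N$ is the identity on affine paths, and likewise for the $\bx'_M$. So $L$ is a linear piece of the change from $\bx_N$ to $\bx'_M$, for all $N$ and $M$. A convex function dominates its linear pieces. Let $g_N$ and $g'_M$ be the affine paths of a point $p$ in these two charts. We obtain, componentwise in the basis of simple roots,
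\begin{equation}\label{ineq}
f'(Mt)\ge g_N(Mt)+S\dot g_N,\qquad f(Nt)\ge g'_M(Nt)-S\dot g'_M .
\end{equation}

Take $p=R^+_{\beta,0}$, so that $f(u)=u\lambda$ for $u\ge0$, with $\lambda=\omega_\beta/d_\beta$. The slopes $\dot g'_M$ increase weakly with $M$. The second inequality, with $N\to\infty$, gives $\dot g'_M\le\lambda$. The first then forces $\dot g_M'\to\lambda$ as $M\to\infty$. Taking $N=M\geq0$ in \eqref{ineq}, we get
$$
S\lambda\le f'(Mt)-Mt\lambda\le S\dot g'_M,
$$
so the middle term tends to $S\lambda$.

Let $\al\ne\beta$. By \eqref{rule}, the increase of the slope of $f'_\al$ at $Mt$ tends to $[-\langle\al^\vee,S\lambda\rangle]_+/d_\al$. The slopes are bounded above, so this limit is zero. Hence $\langle\al^\vee,S\omega_\beta\rangle\ge0$. Interchanging the two $Q$-systems replaces $S$ by $-S$ and gives the opposite inequality.

Thus every $\omega_\beta$ is an eigenvector of $S$. No two fundamental weights are orthogonal and $S$ is self-adjoint, so $S$ is a scalar $s$. For a long root $\al$, the point $(\al/t,0)$ has integer cluster coordinates. So does its image $(\al/t,s\al/t)$, and therefore $s\in t\Z$.
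\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemmas \ref{shear} and \ref{scalar}, $L$ is a time shift $g(u)\mapsto g(u+Nt)$. Hence $p(R'_{\al,j})=p(R_{\al,j+t_\al N})$ for $j=0,1$, for all $p\in K$ near $w$. By Lemma \ref{convex}(3), $R'_{\al,j}$ is a scalar multiple of $R_{\al,j+t_\al N}$.

It remains to find the rescalings $\zeta:x_i\mapsto\zeta_ix_i$ of $\bx_0$ which preserve $\cU_\g$. If $\zeta(\hy_k)\ne\hy_k$, a linear combination of $x_k^*$ and $\zeta(x_k^*)$ equals $x_k^*/(1+\hy_k)$, which is not in $\cL(\mu_k\bx_0)$. So $\zeta$ lies in
$$
H=\Bigl\{\zeta:\ \prod_j\zeta_j^{B_{jk}}=1\text{ for all }k\Bigr\},
$$
a group of order $|\det B|=(\det C)^2$.

Conversely, an element of $H$ rescales each $x_k^*$. It fixes the monomials $\hy$ of the neighboring seeds, which are rational functions of the $\hy_k$. By induction it multiplies every cluster variable by a root of unity, and so it preserves $\cU_\g$.

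The lines $\C R_{\al,k}$ are distinct. Thus $H$ is the kernel of the action of $\Aut(\cU_\g)$ on these lines, and $D_\infty\times\Aut(C)$ is a complement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modular}]
A seed $(\bx',\pm B)$ defines an automorphism $x_i\mapsto x_i'$ of $\cU_\g$, which multiplies $\Omega$ by the same sign. Apply Theorem \ref{unique}. Cluster variables are positive at $\bx_0=(1,\dots,1)$, so the roots of unity are all equal to $1$.
\end{proof}

\section{The converse of the polynomial property}

For $N\ge0$ define a homomorphism from $\cL(\bx_0)$ to the fraction field of $\C[\Lambda]$ by
$$
\ev_N(R_{\al,j})=\epsilon_\al\,Q_{\al,\,t_\al N+j},\qquad j=0,1 .
$$
The map $\ev_0$ is the specialization to the KR point of \cite{DFK}.

\begin{thm}\label{converse}
For a Laurent polynomial $F\in\cL(\bx_0)$, the following are equivalent.
\begin{enumerate}
\item $F\in\cU_\g$.
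\item $\ev_N(F)$ is a polynomial in $Q_{1,1},\dots,Q_{r,1}$ for every $N\ge0$.
\item $\ev_N(F)$ is such a polynomial for infinitely many $N$.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is the argument of \cite[Section 4]{DFK}, where the idea is attributed to Fomin. For (3)$\Rightarrow$(1) we pass to leading terms and reduce to $\mathfrak{sl}_2$.

Let $X_0,X_1$ be independent variables, and put $X_2=(1+X_1^2)/X_0$ and $X_{-1}=(1+X_0^2)/X_1$. Let
$$
\cK=\cL(X_{-1},X_0)\cap\cL(X_0,X_1)\cap\cL(X_1,X_2),\qquad [m]=\frac{s^m-s^{-m}}{s-s^{-1}} .
$$

\begin{lemma}\label{rankone}
Let $G\in\cL(X_0,X_1)$ and $G\notin\cK$. For all large $m$ and any choice of signs, $G(\pm i[m],\pm i[m+1])$ has a pole at some $s\in\C^\times$.
\end{lemma}

\begin{proof}
Suppose that $G\notin\cL(X_1,X_2)$. Then, for $\kappa=i$ or $\kappa=-i$,
$$
G=\frac{G_1(X_1,X_2)}{(X_1-\kappa)^a(X_1+\kappa)^b},
$$
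where $a>0$, $G_1$ is a Laurent polynomial, and $G_1(\kappa,X_2)\ne0$. Since $[m+1]^2-1=[m][m+2]$, the substitution gives $X_2=\pm i[m+2]$. At $s=e^{i\pi j/m}$, with $0<j<m$, we have
$$
[m+1]=(-1)^j,\qquad[m+2]=(-1)^j\,2\cos(\pi j/m).
$$
So $X_1=\kappa$ for all $j$ of one parity, and these $j$ give at least $(m-2)/2$ distinct values of $X_2$. For large $m$, one of them is nonzero and is not a root of $G_1(\kappa,\cdot)$. This gives a pole. If $G\notin\cL(X_{-1},X_0)$, argue in the same way with $X_{-1}=\pm i[m-1]$ and the zeros of $[m+1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $F\in\cU_\g$. As $F\in\cL(\mu_{\al+r}\bx_0)$, the coefficients of the negative powers of $R_{\al,1}$ in $F$ are divisible by $1+Y_{\al,0}$. By \eqref{eps}, $\ev_0$ kills this binomial, so $\ev_0(F)$ is a polynomial. The $Q$-system gives $\ev_0(R_{\al,k})=\epsilon_\al Q_{\al,k}$ for $k\geq0$. Hence $\ev_N(F)=\ev_0(\tau^NF)$, which proves (2). Clearly (2) implies (3).

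Assume (3). Fix $\al$ and put
$$
\cU_\al=\cL(\bx_0)\cap\cL(\mu_\al\bx_0)\cap\cL(\mu_{\al+r}\bx_0).
$$
By (F2) it suffices to prove that $F\in\cU_\al$. Call the variables $R_{\beta,0},R_{\beta,1}$ with $\beta\ne\al$ \emph{passive}. Let $\cO$ be the ring obtained from $\C[\Lambda]$ by inverting all $Q_{\beta,k}$ with $\beta\neq\al$. By (F2), any element of $\cU_\al$ falls into $\cU_\g$ once its passive denominators are cleared. So $\ev_N(\cU_\al)\subset\cO$.

\smallskip
\emph{Separating the passive variables.} By \eqref{seed},
\begin{equation}\label{XX}
\hy_{\al+r}^{\,-1}=\prod_\beta R_{\beta,0}^{C_{\al\beta}},\qquad
\hy_\al=\prod_\beta R_{\beta,0}^{C_{\al\beta}-C_{\beta\al}}R_{\beta,1}^{C_{\beta\al}} .
\end{equation}
Adjoin square roots of the passive variables. The monomials \eqref{XX} become $X_0^2$ and $X_1^2$, where $X_j$ is $R_{\al,j}$ times a monomial in these square roots. Up to such monomials, $\mu_\al$ and $\mu_{\al+r}$ produce $X_2$ and $X_{-1}$. Group the terms of $F$ as
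$$
F=\sum_M G_M(X_0,X_1)\,M,
$$
over distinct Laurent monomials $M$ in the square roots.

A summand with $G_M\in\cK$ is Laurent in both mutated clusters after adjoining the square roots. It is invariant under their changes of sign, so it lies in $\cU_\al$. Discard all these summands, and suppose that a nonzero sum $F_1$ remains. Then $\ev_N(F_1)\in\cO$ for infinitely many $N$. We will derive a contradiction.

\smallskip
\emph{Leading terms of characters.} Choose a linear form $\xi$ on $\h$ with $\xi(\al)=0$, whose values on the other simple roots are positive and independent over $\Q$. Give $e^\nu\in\C[\Lambda]$ the degree $\xi(\nu)$. Let $\ini$ denote the part of top degree, extended multiplicatively to fractions. We claim that
\begin{equation}\label{ini}
\ini Q_{\beta,k}=e^{k\omega_\beta}\quad(\beta\ne\al),\qquad
\ini Q_{\al,k}=e^{k\omega_\al}(1+e^{-\al}+\dots+e^{-k\al}).
\end{equation}
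Only the weights $k\omega_\beta-j\al$ contribute to $\ini Q_{\beta,k}$. If $\beta\ne\al$ or $k\le1$, none of those with $j>0$ is dominant. Then only the top irreducible component contributes, and the claim is clear. For $q_k=e^{-k\omega_\al}\ini Q_{\al,k}$, the $Q$-system now gives $q_{k+1}q_{k-1}=q_k^2-e^{-k\al}$, and \eqref{ini} follows by induction. In particular, every nonzero element of $\cO$ has its leading part in $\C[\Lambda]$.

\smallskip
\emph{The leading term of $\ev_N(F_1)$.} Let $\iota_N$ be the substitution $R_{\beta,j}\mapsto\ini\ev_N(R_{\beta,j})$, extended to the square roots by any choice of signs. Assign to $R_{\beta,j}$ the weight $(t_\beta N+j)\omega_\beta$. Since $t_\beta C_{\al\beta}=t_\al C_{\beta\al}$ and $\al=\sum C_{\beta\al}\omega_\beta$, the monomial $X_j^2$ has weight $(t_\al N+j)\al$, hence degree zero. Equations \eqref{eps}, \eqref{XX} and \eqref{ini} give
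$$
\iota_N(X_j)=\pm i\,[t_\al N+1+j],\qquad s=e^{\al/2}.
$$

All terms of $G_MM$ thus have the same degree under $\ev_N$, which is of the form $Na_M+b_M$. The form $\xi$ is injective on the rational span of the $\omega_\beta$ with $\beta\ne\al$. So the pair $(a_M,b_M)$ determines $M$. Let $M$ be the monomial in $F_1$ whose pair is lexicographically largest. For large $N$ it has strictly the largest degree.

By Lemma \ref{rankone}, for large $N$ the function $\iota_N(G_M)$ of $s$ has a pole in $\C^\times$. In particular it is nonzero, so
$$
\ini\ev_N(F_1)=\iota_N(G_M)\,\iota_N(M).
$$
The second factor is a monomial, so this product is not in $\C[\Lambda]$. Hence $\ev_N(F_1)\notin\cO$ for all large $N$, which is a contradiction.
\end{proof}

\section{Discussion}

\subsection{Sharpness of the polynomial criterion}
Two hypotheses of Theorem \ref{converse} are needed already for $\mathfrak{sl}_2$. Write $R_k=R_{1,k}$, so that $Q_{1,k}=[k+1]$.

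No fixed finite set of levels suffices. For $m\geq1$, the Laurent polynomial $R_{-1}\cdots R_{-m}/R_0$ is sent by $\ev_N$ to a nonzero multiple of
$$
[N][N-1]\cdots[N+1-m]\,/\,[N+1].
$$
This is zero for $N<m$, and is not a polynomial for $N\ge m$.

Nor can $F$ be allowed to be an arbitrary rational function. The function $R_0^2(R_1-R_{-1})/(R_1+R_{-1})$ is not Laurent in $\bx_0$. Yet its value at each level $N$ is $-[2N+2]/[2]$, a polynomial in $Q_{1,1}$.

Finally, the values of cluster variables need not be multiples of true characters. Take $\mathfrak{sl}_3$ with $\epsilon_1=\epsilon_2=-1$. Mutating $\bx((1,2))$ at $R_{1,2}$ gives $(R_{2,2}^2+R_{1,1}^2R_{2,3})/R_{1,2}$. Its value under $\ev_0$ is
$$
Q_{2,1}^3-2Q_{1,1}Q_{2,1}=\operatorname{ch}V(3\omega_2)-1 .
$$

\subsection{Open questions}
Theorem \ref{unique} shows that, up to $H$, the ring $\cU_\g$ has only one cluster structure which comes from a $Q$-system \eqref{Qsys}. We have not proved the stronger statement that every chart of $\cU_\g$ is a rescaled cluster. Section 3 does show that all charts share the same DT automorphism, up to rescaling.

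Our statements about ring isomorphisms concern the upper cluster algebra, and we have not compared it with the subring generated by the cluster variables. Theorem \ref{graph} and Corollary \ref{modular} involve only seeds, so they do not depend on this distinction.

The proof of uniqueness relies on finite type, above all through the returning trajectory of Lemma \ref{return}. We do not know whether Corollary \ref{modular} has an analogue for general symmetrizable Cartan matrices.

\end{document}
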